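\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\title{A short proof that Ravenel's May spectral sequence collapses at large primes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\DeclareMathOperator{\strict}{str}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm collapse}}
\newtheorem*{introB}{Theorem \ref{thm ring}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
Salch proved that the height $n$ Ravenel-May spectral sequence collapses at all sufficiently large primes $p$, and that the mod $p$ cohomology ring of the strict Morava stabilizer group scheme is then the cohomology ring of Ravenel's Lie algebra $L(n,n)$. We prove both statements by a count. A nonzero differential must start in filtration at least $p$, while the $E_1$-page stops in filtration $n^2(n+1)/2$. No lift to characteristic zero is needed, and the bounds on $p$ are explicit. A finer count gives collapse for all $p>\max\{n+1,n(n+1)/2\}$.
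\end{abstract}
\maketitle

\section{Introduction.}

Fix a height $n\geq 1$ and a prime $p>n+1$. By filtering the Morava stabilizer algebra, Ravenel \cite{Rav77} obtained a spectral sequence
\begin{equation}\label{rmss}
E_1^{s,t,u}\cong H^{s,t,u}(L(n,n);\F)\ \Rightarrow\ H^{s,t}_c(\strict\Aut(\mathbb{G}_{1/n});\F).
\end{equation}
Following Salch \cite{Salch}, we call it the \emph{Ravenel-May spectral sequence}. Its input is the cohomology of a Lie algebra of dimension $n^2$, which is a matter of finite linear algebra. Its output is the cohomology of the strict automorphism group scheme of the height $n$ Honda formal group law, from which calculations of $K(n)$-local stable homotopy groups begin \cite[chapters 5 and 6]{Rav86}. So one would like to answer the following.

\begin{question}\label{question}
How large must $p$ be, in terms of $n$, for all differentials in \eqref{rmss} to vanish?
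\end{question}

Ravenel asserted in \cite{Rav77} that $p>n+1$ is enough. He withdrew the argument in \cite[section 6.3]{Rav86}, where he also proposed a differential at $n=9$, $p=11$. Direct calculation confirms the assertion for $n\leq 3$; see \cite{Rav86} and \cite{Yam}. For general $n$, Salch \cite[Theorems 5.2 and 5.3]{Salch} showed that \eqref{rmss} collapses, and that its input and output are isomorphic rings, once $p$ exceeds an unspecified function of $n$. His proof lifts $L(n,n)$ to $\Z$, finds a polynomial Hopf algebra inside the dual of its enveloping algebra, clears denominators from rational cocycles, and discards the primes at which the integral cohomology has torsion.

There is related work in the theory of $p$-adic Lie groups. Dotto and Le Hung \cite{DLH} compute the cohomology of the full Morava stabilizer group with trivial coefficients for $p>n+1$; this corresponds to internal degree zero in \eqref{rmss}. They also report a theorem of Ardakov, announced in \cite{Ard}, on the degeneration of Lazard's spectral sequence for saturated groups under a constraint on $p$. We have not seen Ardakov's proof or his precise hypotheses, and his theorem may cover primes that ours do not.

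We give a direct proof of Salch's two theorems, in the following effective form.

\begin{introA}
If $p>n+1$ and $p>n^2(n+1)/2$, then every differential in the Ravenel-May spectral sequence is zero.
\end{introA}

\begin{introB}
If $p>n^2(n+1)$, then $H^*_c(\strict\Aut(\mathbb{G}_{1/n});\F)$ and $H^*(L(n,n);\F)$ are isomorphic as graded rings.
\end{introB}

The proof has two steps.
\begin{itemize}
\item In filtration below $p$, the cobar complex of the Morava stabilizer algebra is the same as that of its associated graded. A term of the differential can drop in filtration only if it involves a $p$th power or a generator $t_i$ with $i>n$, and either one requires filtration at least $p$.
\item The $E_1$-page is the cohomology of an exterior algebra whose top filtration, $n^2(n+1)/2$, does not depend on $p$.
\end{itemize}
For large $p$, then, the whole $E_1$-page lies in the range where the two complexes agree. Section \ref{review} fixes notation, and section \ref{proof} is the entire proof.

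Section \ref{quadratic} is an optional supplement. It refines the count and lowers the two bounds to $n(n+1)/2$ and $n(n+1)$. Kang and Salch \cite{KS} point out that the lack of an explicit bound for collapse is the only reason their main theorem is not stated for all $p>2n^2$, and the refined bounds cover that range. Section \ref{examples} has examples.

The homogeneity of the coproduct formula \eqref{coproduct} was the basis of Ravenel's original argument. The explanation that $p$th powers are what spoil that argument is in \cite[section 2]{Salch}. What we add is the observation that, for large $p$, the cohomology ends before any $p$th power can form. Restricting to weights that are small compared to $p$ is a familiar device in comparing group and Lie algebra cohomology (see \cite{PT}), and counting base $p$ digits is standard in May spectral sequence calculations (see \cite{Ang} for a recent instance).

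\subsection{Conventions.}
\begin{itemize}
\item The hypothesis $p>n+1$ is in force throughout. Vector spaces and tensor products are over $\F$.
\item We write $S$ for the height $n$ Morava stabilizer algebra and $L$ for $L(n,n)$. The abutment of \eqref{rmss} is, by definition, $\Cotor^{*,*}_S(\F,\F)$.
\item In a doubly indexed symbol such as $t_{i,j}$ or $x_{i,j}$, the second index lies in $\Z/n$.
\item We use the word \emph{weight} for Ravenel's filtration degree, the index $u$ in \eqref{rmss}.
\end{itemize}

\section{Review of Ravenel's filtration and its spectral sequence.}\label{review}

This section recalls how \eqref{rmss} is set up. The material is all Ravenel's \cite{Rav76}, \cite{Rav77}, \cite[section 6.3]{Rav86}. As an algebra,
\[ S=\F[t_1,t_2,\dots]/(t_i^{p^n}-t_i\ \text{ for all } i), \]
with $t_i$ in internal degree $2(p^i-1)$ modulo $2(p^n-1)$. Put $t_{i,j}=t_i^{p^j}\in S$ for $i\geq 1$, and put $t_{0,j}=1$. Call a monomial in the $t_{i,j}$, $i\geq 1$, \emph{reduced} if each of its exponents is less than $p$. Writing the exponent of each $t_i$ in base $p$ shows that the reduced monomials form a basis of $S$. We use three facts.

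\begin{enumerate}
\item[(R1)] \emph{The coproduct} \cite[section 6.3]{Rav86}. For $1\leq i\leq n$,
\begin{equation}\label{coproduct}
\Delta(t_{i,j})=\sum_{k=0}^i t_{k,j}\otimes t_{i-k,j+k}.
\end{equation}

\item[(R2)] \emph{The filtration} \cite[Theorems 6.3.1 and 6.3.2]{Rav86}. Give $t_{i,j}$ the weight
\[ d_{n,i}=\begin{cases} i & \text{if } 1\leq i\leq n,\\ \max\{i,\,p\,d_{n,i-n}\} & \text{if } i>n.\end{cases} \]
The weight of a reduced monomial is the sum of the weights of its factors. The spans of the reduced monomials of weight at most $u$, for $u\geq 0$, form a Hopf algebra filtration of $S$. We write $E_0S$ for its associated graded.

\item[(R3)] \emph{The $E_1$-page} \cite[Theorem 1.6]{Rav77}, \cite[Theorem 6.3.5]{Rav86}. The Lie algebra $L$ has a basis $x_{i,j}$, $1\leq i\leq n$, with $x_{i,j}$ of weight $i$, and
\begin{equation}\label{bracket}
[x_{i,j},x_{k,\ell}]=\begin{cases}\delta^{\ell}_{i+j}\,x_{i+k,j}-\delta^{j}_{k+\ell}\,x_{i+k,\ell} & \text{if } i+k\leq n,\\ 0&\text{otherwise,}\end{cases}
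\end{equation}
where $\delta$ is the Kronecker delta on $\Z/n$. There is a ring isomorphism $\Cotor_{E_0S}(\F,\F)\cong H^*(L;\F)$ which preserves cohomological degree, internal degree and weight.
\end{enumerate}

Let $(C,\partial)$ be the cobar complex of $S$. It has a basis of symbols $[m_1|\cdots|m_s]$, where the $m_k\neq 1$ are reduced monomials. Its product is concatenation, and $\partial$ is the graded derivation with
\[ \partial[m]=\sum[m'|m''],\qquad\text{where}\quad \Delta(m)-m\otimes 1-1\otimes m=\sum m'\otimes m''. \]
Let $C_u$ be the span of the symbols whose entries have total weight $u$, so that $C=\bigoplus_{u\geq 0}C_u$. By (R2), $\partial$ never raises weight. Let $\partial_0$ be the part of $\partial$ that preserves weight. Then $(C,\partial_0)$ is the cobar complex of $E_0S$. Thus the two cobar complexes are one algebra with two differentials.

The Ravenel-May spectral sequence is the spectral sequence of $(C,\partial)$ filtered by the subcomplexes $\bigoplus_{v\leq u}C_v$. Its $E_1$-page is $H^*(C,\partial_0)$. The filtration is bounded below and exhaustive, so the spectral sequence converges to $H^*(C,\partial)$.

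\section{Collapse at large primes.}\label{proof}

\begin{lemma}\label{lemma low weight}
If $u<p$, then $\partial=\partial_0$ on $C_u$.
\end{lemma}
\begin{proof}
Since $\partial$ is a derivation, it is enough to show that $\Delta(m)$ is homogeneous of weight $u$ whenever $m$ is a reduced monomial of weight $u<p$.

Every $t_{i,j}$ with $i>n$ has weight at least $p$, so none of these is a factor of $m$. Hence $\Delta(m)$ is a product of sums of the form \eqref{coproduct}. Multiply this product out, and omit the factors $t_{0,j}=1$. In each resulting term $m'\otimes m''$, the first indices of the factors add up to $u$. In particular there are fewer than $p$ factors. So $m'$ and $m''$ are already reduced, and their weights add up to $u$.
\end{proof}

\begin{theorem}\label{thm collapse}
If $p>n+1$ and $p>n^2(n+1)/2$, then every differential in the Ravenel-May spectral sequence is zero.
\end{theorem}
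\begin{proof}
The Chevalley-Eilenberg complex of $L$ is an exterior algebra with $n$ generators in each of the weights $1,\dots,n$. So, by (R3), the $E_1$-page vanishes in weights above
\[ W=n(1+2+\dots+n)=n^2(n+1)/2. \]
A class of weight $u\leq W$ is represented by some $z\in C_u$ with $\partial_0z=0$. Since $u<p$, Lemma \ref{lemma low weight} gives $\partial z=0$. Hence every differential vanishes on that class.
\end{proof}

\begin{theorem}\label{thm ring}
If $p>n^2(n+1)$, then $H^*_c(\strict\Aut(\mathbb{G}_{1/n});\F)$ and $H^*(L(n,n);\F)$ are isomorphic as graded rings. The isomorphism also preserves internal degree.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma low weight}, $K=\bigoplus_{u<p}C_u$ is a subcomplex of both $(C,\partial_0)$ and $(C,\partial)$, with the same differential. The two inclusions induce maps
\[ H^*(C,\partial_0)\xleftarrow{\ \alpha\ }H^*(K)\xrightarrow{\ \beta\ }H^*(C,\partial). \]
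The map $\alpha$ is bijective because $W<p$. The inclusion $K\to(C,\partial)$ is a filtered map which induces $\alpha$ on $E_1$-pages, so $\beta$ is bijective too. Thus $\Phi=\beta\alpha^{-1}$ is a linear isomorphism which preserves both degrees. It sends the $\partial_0$-class of a cocycle in $K$ to the $\partial$-class of the same cocycle.

The classes of cocycles of weight at most $W$ span $H^*(C,\partial_0)$. If $z$ and $z'$ are two such cocycles, then $zz'$ has weight at most $2W<p$, so it lies in $K$. Therefore $\Phi([z][z'])$ and $\Phi([z])\Phi([z'])$ are both the $\partial$-class of $zz'$. So $\Phi$ is a ring isomorphism, and (R3) identifies its source with $H^*(L;\F)$.
\end{proof}

This completes the proof of Salch's theorems, with $n^2(n+1)$ serving as the threshold in both.

\section{A quadratic bound.}\label{quadratic}

The proof of Lemma \ref{lemma low weight} only needs that no single generator occurs $p$ times, and total weight is a wasteful way to ensure this. In this section we split the weight into $n$ parts and bound each part separately. Put $M=n(n+1)/2$.

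Let $e_j$, for $j\in\Z/n$, be the standard basis of $\mathbb{N}^{\Z/n}$. For $1\leq i\leq n$, give both $t_{i,j}$ and $x_{i,j}$ the \emph{multiweight}
\[ w(i,j)=e_j+e_{j+1}+\dots+e_{j+i-1}. \]
Formulas \eqref{coproduct} and \eqref{bracket} are homogeneous for multiweight. Call $\lambda\in\mathbb{N}^{\Z/n}$ \emph{small} if each of its coordinates is less than $p$.

For small $\lambda$, let $A_\lambda\subseteq S$ be the span of the monomials of multiweight $\lambda$ in the $t_{i,j}$ with $i\leq n$. These monomials are all reduced, since $p$ copies of $t_{i,j}$ would contribute $p$ to the $j$th coordinate. Their weight is the sum of the coordinates of $\lambda$. Multiplying out \eqref{coproduct} gives
\begin{equation}\label{multigraded}
\Delta(A_\lambda)\subseteq\bigoplus_{\mu+\nu=\lambda}A_\mu\otimes A_\nu .
\end{equation}
So the sum of the $A_\lambda$ is a subcoalgebra of both $S$ and $E_0S$, with the same coproduct.\footnote{It is the small part of the mod $p$ reduction of the Hopf algebra $\mathcal{Z}(n)$ of \cite{Salch}.} Let $K'_\lambda\subseteq C$ be the span of the symbols $[m_1|\cdots|m_s]$ with entries in this subcoalgebra and total multiweight $\lambda$. Let $K'$ be the sum of the $K'_\lambda$ over all small $\lambda$. By \eqref{multigraded}, each $K'_\lambda$ is a subcomplex of $C$ on which $\partial=\partial_0$.

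We need one more of Ravenel's facts.
\begin{enumerate}
\item[(R4)] \cite[Theorem 1.4]{Rav77}, \cite[Theorem 6.3.3]{Rav86}. Let $x_{i,j}$ also denote the functional on $E_0S$ which is dual to $t_{i,j}$ in the basis of reduced monomials. These functionals are primitive in the dual Hopf algebra $(E_0S)^*$, and the commutators of those with $i\leq n$ are given by \eqref{bracket}.
\end{enumerate}

\begin{lemma}\label{lemma small}
Suppose that $p>M$. Then $H^*(K')\to H^*(C,\partial_0)$ is bijective, and $H^*(K'_\lambda)=0$ unless every coordinate of $\lambda$ is at most $M$.
\end{lemma}
\begin{proof}
Let $U=\bigoplus_\lambda U_\lambda$ be the universal enveloping algebra of $L$, graded by multiweight, and let $U^*$ be its graded dual. By (R4) there is a weight-preserving algebra map $U\to(E_0S)^*$. Dually, there is a coalgebra map $\pi\colon E_0S\to U^*$. The functional $x_{i,j}$ vanishes on $A_\lambda$ unless $\lambda=w(i,j)$, so \eqref{multigraded} shows that $\pi(A_\lambda)\subseteq U_\lambda^*$.

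We claim that $A_\lambda\to U_\lambda^*$ is bijective for small $\lambda$. Consider the exponent vectors $a=(a_{i,j})$ with $\sum a_{i,j}w(i,j)=\lambda$, and write $|a|=\sum a_{i,j}$. They index both the basis $t^a$ of $A_\lambda$ and a Poincar\'e-Birkhoff-Witt basis $x^a$ of $U_\lambda$. Since the $x_{i,j}$ are primitive, $\langle x^a,t^b\rangle$ is a sum over all ways of distributing the factors of $x^a$ among the factors of $t^b$. A term is zero if some factor of $t^b$ receives nothing. Hence
\[ \langle x^a,t^b\rangle=\begin{cases}\prod a_{i,j}! & \text{if } a=b,\\ 0&\text{if } a\neq b \text{ and } |a|\leq|b|.\end{cases} \]
Every $a_{i,j}$ is less than $p$, so the matrix of the pairing is triangular with nonzero diagonal. This proves the claim.

Consequently $\pi$ identifies $K'_\lambda$ with the multiweight $\lambda$ summand of the cobar complex of $U^*$. That cobar complex computes $\Ext_U^*(\F,\F)=H^*(L;\F)$. The top multiweight in the Chevalley-Eilenberg complex of $L$ is
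\[ \sum_{i=1}^n\sum_{j\in\Z/n}w(i,j)=(M,\dots,M). \]
This gives the vanishing statement. As $M<p$, it also shows that the composite
\[ H^*(K')\longrightarrow H^*(C,\partial_0)\xrightarrow{\ \pi_*\ }H^*(L;\F) \]
is bijective. By (R3), the second and third spaces have the same finite dimension. So the first map is bijective.
\end{proof}

\begin{theorem}\label{thm quadratic}
If $p>n+1$ and $p>n(n+1)/2$, then every differential in the Ravenel-May spectral sequence is zero, and there is an isomorphism of bigraded vector spaces
\[ H^{*,*}(L(n,n);\F)\cong H^{*,*}_c(\strict\Aut(\mathbb{G}_{1/n});\F). \]
If $p>n(n+1)$, it can be taken to be an isomorphism of rings.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma small}, the $E_1$-page is spanned by the classes of cocycles in those $K'_\lambda$ for which every coordinate of $\lambda$ is at most $M$. These are $\partial$-cocycles, each of a single weight, so all differentials vanish.

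Now repeat the proof of Theorem \ref{thm ring} with $K'$ in place of $K$. The map $\alpha$ is bijective by Lemma \ref{lemma small}, and hence so is $\beta$. If $2M<p$, then the product of two of our spanning cocycles has small multiweight. It therefore lies in $K'$, and $\beta\alpha^{-1}$ is multiplicative.
\end{proof}

The next corollary is the additive part of \cite[Corollary 5.4]{Salch}, now with an explicit range of primes.

\begin{corollary}
Suppose that $p>\max\{n+1,n(n+1)/2\}$, and that the Smith-Toda complex $V(n-1)$ exists at $p$. Then, reading internal degrees modulo $2(p^n-1)$,
\[ \pi_k(L_{K(n)}V(n-1))\cong\bigoplus_s H^{s,k+s}(L(n,n);\F). \]
\end{corollary}
\begin{proof}
The argument is the usual one by sparseness. The $E(n)$-Adams spectral sequence of $V(n-1)$ converges to $\pi_*(L_{K(n)}V(n-1))$, and change of rings gives $E_2^{s,t}\cong\Cotor^{s,t}_S(\F,\F)$; see \cite{MR} and \cite[sections 6.1 and 6.2]{Rav86}. By Theorem \ref{thm quadratic}, $E_2^{s,t}\cong H^{s,t}(L;\F)$. This group vanishes unless $0\leq s\leq n^2$ and $2p-2$ divides $t$. Since $2p-2>n^2$, there is no room for a differential, and only one value of $s$ can contribute to each stem.
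\end{proof}

\begin{remark}
We do not settle Question \ref{question} for primes in the range $n+1<p\leq n(n+1)/2$. This range contains no primes when $n\leq 2$. It contains only $p=5$ when $n=3$, where collapse is known by calculation \cite{Yam}, and only $p=7$ when $n=4$. Ravenel's proposed differential at $n=9$, $p=11$ lies inside it.
\end{remark}

\section{Examples.}\label{examples}

\subsection{Height $1$.}
Here $L$ is one-dimensional and $W=1$. The $E_1$-page is exterior on the class of $[t_1]$, and Theorems \ref{thm collapse} and \ref{thm ring} apply at every odd prime.

\subsection{Height $2$.}
Here $W=6$ and $M=3$. So Theorem \ref{thm collapse} gives collapse for $p\geq 7$, and Theorem \ref{thm quadratic} gives it for $p\geq 5$. A typical cocycle is
\[ z=[t_{1,0}|t_{2,0}]+\tfrac12[t_{1,0}^2|t_{1,1}], \]
of weight $3$ and multiweight $2e_0+e_1$. The differentials of its two terms are $-[t_{1,0}|t_{1,0}|t_{1,1}]$ and $+[t_{1,0}|t_{1,0}|t_{1,1}]$, whether one uses $\partial$ or $\partial_0$.

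For contrast, take the reduced monomial $m=t_{1,0}^{p-1}t_{2,0}$, of weight $p+1$ and multiweight $pe_0+e_1$. Its coproduct contains the term
\[ t_{1,0}^{p}\otimes t_{1,1}=t_{1,1}\otimes t_{1,1}, \]
which has weight $2$. Thus $\partial[m]\neq\partial_0[m]$. Terms like this one are what Ravenel's original argument left out, and for large $p$ they occur only in weights where there is no cohomology.

\begin{thebibliography}{99}

\bibitem{Ang}
V.~Angeltveit.
\newblock The Smith-Toda complex $V(4)$ exists for $p\geq 11$.
\newblock arXiv:2610.23215, 2026.

\bibitem{Ard}
K.~Ardakov.
\newblock On the mod-$p$ cohomology of certain $p$-saturable groups.
\newblock Abstract of a talk in the Algebra and Representation Theory Seminar, University of Cambridge, 20 November 2024.

\bibitem{DLH}
A.~Dotto and B.~V. Le~Hung.
\newblock Cohomology of $p$-adic Chevalley groups.
\newblock arXiv:2507.13500, 2025.

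\bibitem{KS}
M.~B. Kang and A.~Salch.
\newblock The mod $p$ cohomology of the Morava stabilizer group at large primes.
\newblock arXiv:2410.24171, 2024.

\bibitem{MR}
H.~R. Miller and D.~C. Ravenel.
\newblock Morava stabilizer algebras and the localization of Novikov's $E_2$-term.
\newblock {\em Duke Math. J.}, 44(2):433--447, 1977.

\bibitem{PT}
P.~Polo and J.~Tilouine.
\newblock Bernstein-Gelfand-Gelfand complexes and cohomology of nilpotent groups over $\mathbb{Z}_{(p)}$ for representations with $p$-small weights.
\newblock {\em Ast\'erisque}, 280:97--135, 2002.

\bibitem{Rav76}
D.~C. Ravenel.
\newblock The structure of Morava stabilizer algebras.
\newblock {\em Invent. Math.}, 37(2):109--120, 1976.

\bibitem{Rav77}
D.~C. Ravenel.
\newblock The cohomology of the Morava stabilizer algebras.
\newblock {\em Math. Z.}, 152(3):287--297, 1977.

\bibitem{Rav86}
D.~C. Ravenel.
\newblock {\em Complex cobordism and stable homotopy groups of spheres}, volume 121 of {\em Pure and Applied Mathematics}.
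\newblock Academic Press, Orlando, FL, 1986.

\bibitem{Salch}
A.~Salch.
\newblock Ravenel's May spectral sequence collapses immediately at large primes.
\newblock arXiv:2312.17185, 2023.

\bibitem{Yam}
A.~Yamaguchi.
\newblock The structure of the cohomology of Morava stabilizer algebra $S(3)$.
\newblock {\em Osaka J. Math.}, 29(2):347--359, 1992.

\end{thebibliography}
\end{document}
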